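\documentclass[10pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}_2^d(M)}
\newcommand{\KL}{\textnormal{\textsf{KL}}}
\newcommand{\sfH}{\textnormal{\textsf{H}}}
\newcommand{\sfS}{\textnormal{\textsf{S}}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Optimal constants in dimension-free comparison inequalities\\ for Gaussian location mixtures}
\author{Claude}
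\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best constants with which the squared Hellinger distance controls the Kullback--Leibler (KL) and $\chi^2$-divergences between Gaussian location mixtures whose means lie in a ball of radius $M$. For the symmetrized KL-divergence, the best constant is $2M^2/(1-e^{-M^2/2})$ for every $M$ and in every dimension. We obtain the corresponding exact constant for every symmetrized power divergence of order at least one. For the one-sided $\chi^2$-divergence, we determine the best constant when $M\ge2$; it is asymptotic to $\frac{16}{27}e^{4M^2}$. These results sharpen both inequalities of Lee and Ma \cite{lee2026}. We also remove the assumption of compact support. In particular, for $K$-subgaussian mixing distributions the best dimension-free KL constant has order $1/(1-K)$ when $K<1$, and is infinite otherwise.
\end{abstract}

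\section{Introduction}
\label{sec:intro}

This paper identifies the pairs of Gaussian location mixtures whose KL and $\chi^2$-divergences are largest relative to their squared Hellinger distance. Write $\PP_\theta:=\calN_d(\theta,I_d)$, with density $\phi_\theta$, and $\PP_\pi:=\int\PP_\theta\,\pi(\mathrm d\theta)$ for a mixing distribution $\pi$ on $\R^d$. Let $\Ball$ be the closed Euclidean ball of radius $M>0$ centered at the origin. If $p$ and $q$ are the densities of $\PP_\pi$ and $\PP_\eta$, we set
\[
 \sfH^2(\PP_\pi,\PP_\eta):=\int(\sqrt p-\sqrt q)^2,\qquad
 \sfS_\lambda(\PP_\pi,\PP_\eta):=\frac{\int\left(p^\lambda q^{1-\lambda}+q^\lambda p^{1-\lambda}-p-q\right)}{\lambda(\lambda-1)},\quad\lambda>1.
\]
Thus $2\sfS_2$ is the sum of the two $\chi^2$-divergences. At $\lambda=1$, we let $\sfS_1$ be the sum of the two KL-divergences. Our first result says that two antipodal Gaussians are extremal for all of these divergences.

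\begin{thm}
\label{thm:sym}
Let $\pi$ and $\eta$ be supported on $\Ball$. Then
\begin{align}
 \KL(\PP_\pi\|\PP_\eta)+\KL(\PP_\eta\|\PP_\pi)&\le\frac{2M^2}{1-e^{-M^2/2}}\,\sfH^2(\PP_\pi,\PP_\eta),\label{eq:KL}\\
 \chi^2(\PP_\pi\|\PP_\eta)+\chi^2(\PP_\eta\|\PP_\pi)&\le\frac{e^{4M^2}-1}{1-e^{-M^2/2}}\,\sfH^2(\PP_\pi,\PP_\eta),\label{eq:chi}
\end{align}
and, for every $\lambda>1$,
\begin{equation}
\label{eq:power}
 \sfS_\lambda(\PP_\pi,\PP_\eta)\le\frac{e^{2\lambda(\lambda-1)M^2}-1}{\lambda(\lambda-1)(1-e^{-M^2/2})}\,\sfH^2(\PP_\pi,\PP_\eta).
\end{equation}
In each case, equality holds if and only if $\pi=\eta$ or $(\pi,\eta)=(\delta_\theta,\delta_{-\theta})$ with $\|\theta\|=M$.
\end{thm}

For a single $\chi^2$-divergence, the antipodal pair need not be extremal. Following \cite{lee2026}, let $C_{\KL}(M)$ and $C_{\chi^2}(M)$ denote the suprema of $\sfS_1/\sfH^2$ and $\chi^2/\sfH^2$ over all $d$ and all $\pi\ne\eta$ supported on $\Ball$. Define
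\begin{equation}
\label{eq:Cstar}
 D(\varepsilon):=\sfH^2\big((1-\varepsilon)\calN(-M,1)+\varepsilon\calN(M,1),\ \calN(-M,1)\big),\qquad
 C_\star(M):=\sup_{0<\varepsilon\le1}\frac{\varepsilon^2(e^{4M^2}-1)}{D(\varepsilon)}.
\end{equation}
The last numerator is the $\chi^2$-divergence of the contaminated pair that defines $D(\varepsilon)$.

\begin{thm}
\label{thm:one}
For every $M\ge2$, we have $C_{\chi^2}(M)=C_\star(M)$, and
\begin{equation}
\label{eq:1627}
 \frac{16}{27}\big(e^{4M^2}-1\big)\le C_{\chi^2}(M)\le\frac{16}{27}\cdot\frac{e^{4M^2}-1}{1-3e^{-M^2/2}}.
\end{equation}
For $0<M<2$, we have $C_\star(M)\le C_{\chi^2}(M)\le2C_\star(M)$.
\end{thm}

\begin{rmk}[Comparison with the known constants]
Lee and Ma \cite{lee2026} proved
\[
 \frac{2M^2}{1-e^{-M^2/2}}\le C_{\KL}(M)\le2M^2+4,\qquad
 \frac{e^{4M^2}-1}{2(1-e^{-M^2/2})}\le C_{\chi^2}(M)\le18e^{4M^2}-2.
\]
\begin{itemize}
\item Theorem \ref{thm:sym} shows that their lower bound on $C_{\KL}(M)$ is the exact value for every $M$.
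\item The constant in \eqref{eq:chi} equals $\sum_{k=1}^8e^{kM^2/2}$, which is smaller than $18e^{4M^2}-2$ for every $M$. Theorem \ref{thm:one} shows that neither of their bounds on $C_{\chi^2}(M)$ has the correct leading coefficient.
\item We conjecture that $C_{\chi^2}(M)=C_\star(M)$ also for $M<2$. In that range we prove it only up to a factor of two.
\end{itemize}
\end{rmk}

Our last theorem replaces compact support by an exponential moment.

\begin{thm}
\label{thm:tail}
Let $j\in\{0,1\}$ and $\tau\in(0,1]$. Suppose that each $\nu\in\{\pi,\eta\}$ satisfies
\begin{equation}
\label{eq:moment}
 \Big\|\int\theta\,\nu(\mathrm d\theta)\Big\|\le b,\qquad
 \int\exp\Big(\frac{2j+1+\tau}{2}\|\theta\|^2\Big)\nu(\mathrm d\theta)\le e^B,
\end{equation}
and put $L:=7+3B+23(1+b^2)/\tau$. Then
\[
 \sfS_1(\PP_\pi,\PP_\eta)\le L\,\sfH^2(\PP_\pi,\PP_\eta)\quad\text{if }j=0,\qquad
 \chi^2(\PP_\pi\|\PP_\eta)\le e^L\,\sfH^2(\PP_\pi,\PP_\eta)\quad\text{if }j=1.
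\]
\end{thm}

As in \cite{jia2023}, call $\pi$ \emph{$K$-subgaussian} if $\pi(\|\theta\|>t)\le e^{-t^2/(2K^2)}$ for all $t\ge0$. Let $C^{\rm sg}_{\KL}(K)$ and $C^{\rm sg}_{\chi^2}(K)$ be the suprema of $\sfS_1/\sfH^2$ and $\chi^2/\sfH^2$ over all $d$ and all $K$-subgaussian $\pi\ne\eta$.

\begin{cor}
\label{cor:sg}
For $0<K<1$,
\[
 \frac1{2(1-K)}\le C^{\rm sg}_{\KL}(K)\le\frac{76}{1-K},
\]
and $C^{\rm sg}_{\KL}(K)=\infty$ for $K\ge1$. The constant $C^{\rm sg}_{\chi^2}(K)$ is finite for $K<1/\sqrt3$ and infinite for $K>1/\sqrt3$.
\end{cor}

Jia, Polyanskiy and Wu \cite{jia2023} proved linear comparisons for compactly supported mixing distributions with constants that grow with $d$, and asked whether this growth can be avoided. For mixtures with a bounded number of components this was known from \cite{doss2023}, and Lee and Ma \cite{lee2026} answered the question in general by a Gaussian interpolation. For $K$-subgaussian mixing distributions, \cite{jia2023} obtained a KL constant of order $\max\{(1-K)^{-3},d^3\}$ when $K<1$, showed that no finite constant exists when $K>1$, and gave a dimension-free bound with an extra factor $\log(4/\sfH^2)$. Corollary \ref{cor:sg} removes the dimension from their linear bound and gives the optimal dependence on $K$.

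For general pairs of distributions, upper bounds by the Hellinger distance are governed by the upper tail of the likelihood ratio \cite{wong1995,kaji2026}; the proof of Theorem \ref{thm:tail} verifies a tail condition of this type. Related comparisons for Gaussian mixtures concern the total variation distance \cite{jung2026} and the empirical Bayes regret \cite{chen2026}.

\section{Proof of Theorem \ref{thm:sym}}
\label{sec:sym}

We condition on the mixture component. Under one component, the log-likelihood ratio is a $2M$-Lipschitz function of a Gaussian vector, and its mean is at most $2M^2$. Gaussian isoperimetry then shows that the worst such function is affine, as it is for the antipodal pair.

\subsection{The log-likelihood ratio under one component}

Throughout, $\E_\theta$, $\E_\pi$ and $\E_\eta$ denote expectations under $\PP_\theta$, $\PP_\pi$ and $\PP_\eta$, and $Z\sim\calN(0,1)$. Put $\ell:=\log(p/q)$. Let $u(x)$ and $v(x)$ be the posterior means of $\theta$ given the observation $x$, under the priors $\pi$ and $\eta$. Tweedie's formula \cite{efron2011} gives
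\begin{equation}
\label{eq:tweedie}
 \nabla\log p=-x+u,\qquad\nabla\log q=-x+v,\qquad\nabla\ell=\Delta:=u-v.
\end{equation}
For priors supported on $\Ball$ we have $\|\Delta\|\le2M$, a bound that is also central in \cite{lee2026}. We use one further fact. For $\theta\in\Ball$, convexity of the KL-divergence gives
\begin{equation}
\label{eq:mean}
 \E_\theta\ell=\KL(\PP_\theta\|\PP_\eta)-\KL(\PP_\theta\|\PP_\pi)\le\frac12\int\|\theta-\theta'\|^2\,\eta(\mathrm d\theta')\le2M^2.
\end{equation}
Let $\psi(t):=(1-e^{-t/2})_+^2$. Splitting the integral according to the sign of $\ell$, we have
\begin{equation}
\label{eq:split}
 \sfH^2(\PP_\pi,\PP_\eta)=\E_\pi\psi(\ell)+\E_\eta\psi(-\ell).
\end{equation}

\paragraph{A rearrangement inequality.}
Call $\Psi\in\mathcal C^1(\R)$ \emph{admissible} if $\Psi=0$ on $(-\infty,0]$, its derivative grows at most exponentially, and $\Psi'/\psi'$ is positive and strictly increasing on $(0,\infty)$. For $m\in\R$, define
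\[
 N_m:=m+2MZ,\qquad R_\Psi(m):=\frac{\E\Psi(N_m)}{\E\psi(N_m)}.
\]
The next lemma is proved in Appendix \ref{app:rearr}.

\begin{lemma}[Comparison with an affine function]
\label{lem:rearr}
Let $\Psi$ be admissible, let $f:\R^d\to\R$ be $2M$-Lipschitz, and let $\theta\in\R^d$. The inequality
\begin{equation}
\label{eq:rearr}
 \E_\theta\Psi(f)\le R_\Psi(m)\,\E_\theta\psi(f)
\end{equation}
holds under either of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $\E_\theta\Psi(f)\le\E\Psi(N_m)$;
\item $\Psi$ is convex and $\E_\theta f\le m$.
\end{enumerate}
Under (ii), the inequality is strict if $\E_\theta f<m$ and $\PP_\theta(f>0)>0$.
\end{lemma}

\subsection{Proof of the symmetrized comparison inequalities}

For $t>0$, set
\[
 F_1(t):=t(1-e^{-t}),\qquad F_\lambda(t):=\frac{e^{(\lambda-1)t}+e^{-\lambda t}-1-e^{-t}}{\lambda(\lambda-1)}\quad(\lambda>1),
\]
and extend these functions by zero to $t\le0$. As in \eqref{eq:split},
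\begin{equation}
\label{eq:splitS}
 \sfS_\lambda(\PP_\pi,\PP_\eta)=\E_\pi F_\lambda(\ell)+\E_\eta F_\lambda(-\ell).
\end{equation}
Fix $\lambda\ge1$. We claim that $\Psi:=F_\lambda-4\psi$ is convex and admissible. Both $F_\lambda$ and $\psi$ vanish at $0$ together with their first derivatives. On $(0,\infty)$ they satisfy $F_\lambda''+F_\lambda'=e^{(\lambda-1)t}+e^{-\lambda t}$ and $\psi''+\psi'=\frac12e^{-t/2}$. Hence
\[
 \Psi''(t)+\Psi'(t)=\omega(t):=\big(e^{(\lambda-1)t/2}-e^{-\lambda t/2}\big)^2,\qquad t>0,
\]
where $\omega$ is positive and strictly increasing. Integration gives
\[
 \Psi'(t)=\int_0^te^{-s}\omega(t-s)\dd s,\qquad
 \frac{\Psi'(t)}{\psi'(t)}=\frac{\int_0^te^s\omega(s)\dd s}{\int_0^t\frac12e^{s/2}\dd s}.
\]
The first expression is increasing in $t$. The second is a weighted average over $(0,t)$ of the strictly increasing function $2e^{s/2}\omega(s)$, so it is strictly increasing. This proves the claim.

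By \eqref{eq:tweedie}, \eqref{eq:mean} and Lemma \ref{lem:rearr}(ii),
\begin{equation}
\label{eq:component}
 \E_\theta\Psi(\ell)\le R_\Psi(2M^2)\,\E_\theta\psi(\ell),\qquad\theta\in\Ball.
\end{equation}
Integrate this over $\theta\sim\pi$, and add the inequality obtained by exchanging $\pi$ and $\eta$. In view of \eqref{eq:split} and \eqref{eq:splitS}, we get
\begin{equation}
\label{eq:abstract}
 \sfS_\lambda(\PP_\pi,\PP_\eta)\le\{4+R_\Psi(2M^2)\}\,\sfH^2(\PP_\pi,\PP_\eta).
\end{equation}

To evaluate the constant, take $(\pi,\eta)=(\delta_\theta,\delta_{-\theta})$ with $\|\theta\|=M$. Both $\ell$ under $\PP_\pi$ and $-\ell$ under $\PP_\eta$ then have the law of $N_{2M^2}$, so \eqref{eq:abstract} is an equality. For this pair,
\begin{equation}
\label{eq:antipodal}
 \sfH^2=2\E\psi(N_{2M^2})=2(1-e^{-M^2/2}),\qquad\sfS_1=4M^2,\qquad
 \sfS_\lambda=\frac{2(e^{2\lambda(\lambda-1)M^2}-1)}{\lambda(\lambda-1)}.
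\end{equation}
This proves \eqref{eq:KL}--\eqref{eq:power}.

Finally, suppose that equality holds and $\pi\ne\eta$. Then $p\ne q$, so $\{\ell>0\}$ is a nonempty open set. Equality holds in \eqref{eq:component} for $\pi$-almost every $\theta$, and Lemma \ref{lem:rearr} forces $\E_\theta\ell=2M^2$ for such $\theta$. By \eqref{eq:mean}, we then have $\PP_\pi=\PP_\theta$ and $\|\theta-\theta'\|=2M$ for $\eta$-almost every $\theta'$. Thus $\pi=\delta_\theta$, $\eta=\delta_{-\theta}$ and $\|\theta\|=M$. \qed

\section{Proof of Theorem \ref{thm:one}}
\label{sec:one}

In this section we abbreviate
\[
 \chi^2:=\chi^2(\PP_\pi\|\PP_\eta),\qquad\sfH^2:=\sfH^2(\PP_\pi,\PP_\eta),\qquad\kappa:=e^{4M^2}-1,\qquad A:=e^{-M^2/2}.
\]
The definition \eqref{eq:Cstar}, the inequality \eqref{eq:chi} and the value $D(1)=2(1-A)$ give
\begin{equation}
\label{eq:sandwich}
 C_\star(M)\le C_{\chi^2}(M)\le\frac{\kappa}{1-A}\le2C_\star(M)
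\end{equation}
for all $M>0$. From now on, assume $M\ge2$. The inequalities $\sqrt x\le\sqrt{x+y}\le\sqrt x+\sqrt y$ imply
\begin{equation}
\label{eq:Dbounds}
 2\big(1-\sqrt{1-\varepsilon}-\sqrt\varepsilon A\big)\le D(\varepsilon)\le2\big(1-\sqrt{1-\varepsilon}\big).
\end{equation}
The function $\varepsilon^2/\{2(1-\sqrt{1-\varepsilon})\}=\varepsilon(1+\sqrt{1-\varepsilon})/2$ has maximum $16/27$, attained at $\varepsilon=8/9$. Hence $C_\star(M)\ge\frac{16}{27}\kappa$.

We must show that $\chi^2\le C_\star(M)\sfH^2$. When $\chi^2\le\frac4{25}\kappa$, this follows from Lemma \ref{lem:rearr}. When $\chi^2>\frac4{25}\kappa$, we locate a suitable direction and compare with a contaminated pair in that direction. We repeatedly use the identity
\begin{equation}
\label{eq:gauss}
 \int\frac{\phi_{\theta_1}\phi_{\theta_2}}{\phi_{\theta'}}=\exp\ip{\theta_1-\theta'}{\theta_2-\theta'}.
\end{equation}

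\subsection{Pairs with a small chi-squared divergence}

\begin{lemma}
\label{lem:small}
If $\chi^2\le\frac4{25}\kappa$, then $\chi^2\le\frac{16}{27}\kappa\,\sfH^2$.
\end{lemma}

\begin{proof}
Let $\Psi:=2F_2$, so that $\Psi(t)=e^t-2+e^{-t}$ for $t>0$. It is admissible because $\Psi'/\psi'=(e^{t/2}+1)(e^t+1)$. For $\theta\in\Ball$,
\[
 \E_\theta\Psi(\ell)\le\E_\theta\Big|\frac pq-1\Big|
 \stackrel{\rm(a)}{\le}\Big(\chi^2\int\frac{\phi_\theta^2}q\Big)^{1/2}
 \stackrel{\rm(b)}{\le}\frac25e^{4M^2}.
\]
Here (a) is the Cauchy--Schwarz inequality, and (b) uses $1/q\le\int\phi_{\theta'}^{-1}\,\eta(\mathrm d\theta')$ together with \eqref{eq:gauss}.

Choose $m$ with $\E\Psi(N_m)=\frac25e^{4M^2}$. Since $\Psi(t)\le e^t$, we have $m\ge2M^2-\log\frac52$. The function $s\mapsto1-(1-s)_+^2$ is concave and vanishes at zero, so $1-\psi(t-c)\le e^{c/2}\{1-\psi(t)\}$ for $c\ge0$. With \eqref{eq:antipodal}, this gives $\E\psi(N_m)\ge1-\sqrt{5/2}\,A\ge\frac34$. Therefore $R_\Psi(m)\le\frac8{15}e^{4M^2}\le\frac{16}{27}\kappa$. Applying Lemma \ref{lem:rearr}(i) and integrating over $\pi$, we obtain
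\[
 \int_{\{p>q\}}\frac{(p-q)^2}q=\E_\pi\Psi(\ell)\le\frac{16}{27}\kappa\int_{\{p>q\}}(\sqrt p-\sqrt q)^2.
\]
On $\{p\le q\}$ we have $(p-q)^2/q\le4(\sqrt p-\sqrt q)^2$, and $4\le\frac{16}{27}\kappa$.
\end{proof}

\subsection{Reduction to a Gaussian reference measure}

\begin{lemma}
\label{lem:direction}
If $1+\chi^2>e^{3M^2}$, then there is a unit vector $n$ such that
\[
 \Lambda\,\chi^2\le\chi^2(\PP_\pi\|\PP_{-Mn}),\qquad\text{where }\ \Lambda:=\int e^{M(\ip{\theta'}n+M)}\,\eta(\mathrm d\theta')\ge1.
\]
\end{lemma}

\begin{proof}
The function $\Gamma(\zeta):=\log\int e^{\ip\zeta{\theta'}}\eta(\mathrm d\theta')$ is convex, with $\Gamma(0)=0$ and $\|\nabla\Gamma\|\le M$. By the Cauchy--Schwarz inequality,
\[
 \frac1{q(x)}\le e^{-2\Gamma(\zeta)}\int\frac{e^{2\ip\zeta{\theta'}}}{\phi_{\theta'}(x)}\,\eta(\mathrm d\theta').
\]
Take $\zeta=\theta_1+\theta_2$, multiply by $\phi_{\theta_1}(x)\phi_{\theta_2}(x)$, and integrate using \eqref{eq:gauss} and $\|\theta'\|\le M$. This yields
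\begin{equation}
\label{eq:kernel}
 1+\chi^2\le\iint\exp\big\{\ip{\theta_1}{\theta_2}+M^2-\Gamma(\theta_1+\theta_2)\big\}\,\pi(\mathrm d\theta_1)\pi(\mathrm d\theta_2).
\end{equation}

Let $\zeta_*$ minimize $\Gamma$ over $\Ball$, and note that $\Gamma(\zeta_*)\ge-M^2$. If $\nabla\Gamma(\zeta_*)=0$, then $\Gamma\ge-M^2$ on $\R^d$, and \eqref{eq:kernel} gives $1+\chi^2\le e^{3M^2}$, contrary to the assumption. Hence $\zeta_*=Mn$ and $\nabla\Gamma(\zeta_*)=-\beta n$ for some unit vector $n$ and some $\beta\in(0,M]$. By convexity,
\[
 \Gamma(\zeta)\ge\log\Lambda-M^2-\beta(\ip\zeta n-M),\qquad\zeta\in\R^d.
\]
Substituting this into \eqref{eq:kernel}, we find
\[
 \Lambda(1+\chi^2)\le G(\beta):=\iint\exp\big\{\ip{\theta_1}{\theta_2}+2M^2+\beta(\ip{\theta_1+\theta_2}n-M)\big\}\,\pi(\mathrm d\theta_1)\pi(\mathrm d\theta_2).
\]
The function $G$ is convex, so $G(\beta)\le\max\{G(0),G(M)\}$. We have $G(0)\le e^{3M^2}<\Lambda(1+\chi^2)$, and $G(M)=1+\chi^2(\PP_\pi\|\PP_{-Mn})$ by \eqref{eq:gauss}. Thus $\Lambda(1+\chi^2)\le1+\chi^2(\PP_\pi\|\PP_{-Mn})$, and the lemma follows because $\Lambda\ge1$.
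\end{proof}

\subsection{Pairs with a large chi-squared divergence}

Suppose that $\chi^2>\frac4{25}\kappa$. Then $1+\chi^2>\frac4{25}e^{4M^2}>e^{3M^2}$, so Lemma \ref{lem:direction} provides $n$ and $\Lambda$. Define $\varepsilon\in(\frac25,1]$ by
\begin{equation}
\label{eq:eps}
 \kappa\varepsilon^2=\chi^2(\PP_\pi\|\PP_{-Mn})\ge\Lambda\chi^2,
\end{equation}
and set
\[
 g(s):=\big(1-\varepsilon+\varepsilon e^{2Ms}\big)^{1/2},\qquad a(t):=\E\frac1{g(t+Z)}.
\]
Since $g^2$ is the likelihood ratio of the pair in \eqref{eq:Cstar}, the Hellinger affinity of that pair is
\begin{equation}
\label{eq:affinity}
 1-\tfrac12D(\varepsilon)=(1-\varepsilon)a(-M)+\varepsilon a(M)=\E g(-M+Z).
\end{equation}
The following lemma is proved in Appendix \ref{app:two}.

\begin{lemma}[Two-point extremality]
\label{lem:two}
Let $M\ge2$, let $\pi$ be supported on $\Ball$, and suppose that $\chi^2(\PP_\pi\|\PP_{-Mn})=\kappa\varepsilon^2$ with $\varepsilon\in[\frac25,1]$. Then
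\[
 \int a(\ip\theta n)\,\pi(\mathrm d\theta)\le(1-\varepsilon)a(-M)+\varepsilon a(M).
\]
\end{lemma}

Write $g_n(x):=g(\ip xn)$. Lemma \ref{lem:two} and \eqref{eq:affinity} give $\E_\pi(1/g_n)\le1-\frac12D(\varepsilon)$. Next, $g(s)-\sqrt\varepsilon e^{Ms}$ is non-increasing in $s$, and $\ip{\theta'}n\ge-M$ on $\Ball$. Hence
\[
 \E_\eta g_n\le\E g(-M+Z)+\sqrt\varepsilon\big\{\E_\eta e^{M\ip xn}-\E e^{M(-M+Z)}\big\}
 =1-\tfrac12D(\varepsilon)+\sqrt\varepsilon A(\Lambda-1).
\]
Integrating $2\sqrt{pq}\le p/g_n+qg_n$, we conclude that $\sfH^2\ge D(\varepsilon)-A(\Lambda-1)$. Consequently,
\[
 C_\star(M)\,\sfH^2\stackrel{\rm(a)}{\ge}\Lambda\chi^2-C_\star(M)A(\Lambda-1)
 =\chi^2+(\Lambda-1)\{\chi^2-C_\star(M)A\}\stackrel{\rm(b)}{\ge}\chi^2.
\]
Step (a) uses \eqref{eq:Cstar} and \eqref{eq:eps}. Step (b) uses \eqref{eq:sandwich}, which gives $C_\star(M)A\le\kappa/(e^2-1)<\frac4{25}\kappa<\chi^2$. Together with Lemma \ref{lem:small}, this proves $C_{\chi^2}(M)=C_\star(M)$.

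It remains to prove the upper bound in \eqref{eq:1627}. For $\varepsilon\le\frac25$, Lemma \ref{lem:small} gives $\kappa\varepsilon^2/D(\varepsilon)\le\frac{16}{27}\kappa$. For $\varepsilon\ge\frac25$, we have $\sqrt\varepsilon\le3(1-\sqrt{1-\varepsilon})$. Then \eqref{eq:Dbounds} gives $D(\varepsilon)\ge2(1-3A)(1-\sqrt{1-\varepsilon})$, and so $\kappa\varepsilon^2/D(\varepsilon)\le\frac{16}{27}\kappa/(1-3A)$. \qed

\section{Proofs of Theorem \ref{thm:tail} and Corollary \ref{cor:sg}}
\label{sec:tail}

Without compact support, $\ell$ need not be Lipschitz. We control instead its overshoot above a fixed level, by integrating by parts against a bounded vector field built from the two posterior means.

\subsection{Proof of the comparison inequalities}

The following lemma is proved in Appendix \ref{app:overshoot}.

\begin{lemma}[Overshoot of the log-likelihood ratio]
\label{lem:overshoot}
Assume \eqref{eq:moment}, and put $t_0:=3+3B+23b^2/\tau$ and $w_j:=pe^{j\ell}$. For every $T>0$,
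\[
 \int\min\{(\ell-t_0)_+,T\}^2\,w_j\le\frac{160}{\tau^2}\int_{\{t_0<\ell<t_0+T\}}w_j.
\]
\end{lemma}

Since $\psi(t_0)\ge\psi(3)>\frac35$, we also have
\begin{equation}
\label{eq:markov}
 \PP_\pi(\ell>t_0)\le\tfrac53\,\E_\pi\psi(\ell).
\end{equation}

\paragraph{The KL-divergence.}
Take $j=0$ and let $T\to\infty$ in Lemma \ref{lem:overshoot}. The Cauchy--Schwarz inequality and \eqref{eq:markov} give
\[
 \E_\pi(\ell-t_0)_+\le\frac{\sqrt{160}}\tau\,\PP_\pi(\ell>t_0)\le\frac{22}\tau\,\E_\pi\psi(\ell).
\]
For $t>0$ we have $F_1(t)/\psi(t)=t\coth(t/4)\in[4,4+t]$. Hence $F_1(t)\le(4+t_0)\psi(t)+(t-t_0)_+$, and
\[
 \E_\pi F_1(\ell)\le(4+t_0+22/\tau)\,\E_\pi\psi(\ell)\le L\,\E_\pi\psi(\ell).
\]
Adding the same bound with $\pi$ and $\eta$ exchanged proves $\sfS_1\le L\,\sfH^2$.

\paragraph{The chi-squared divergence.}
Take $j=1$ and $T=1$. On $\{\ell<t_0+1\}$, we have $(p-q)^2/q\le4e^{t_0+1}(\sqrt p-\sqrt q)^2$. On the complement, $(p-q)^2/q\le w_1$, and Lemma \ref{lem:overshoot} gives
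\[
 \int_{\{\ell\ge t_0+1\}}w_1\le\frac{160}{\tau^2}e^{t_0+1}\,\PP_\pi(\ell>t_0).
\]
By \eqref{eq:markov}, it follows that $\chi^2(\PP_\pi\|\PP_\eta)\le271\tau^{-2}e^{t_0+1}\sfH^2\le e^{t_0+7+2/\tau}\sfH^2\le e^L\sfH^2$. \qed

\subsection{Subgaussian mixing distributions}

\paragraph{Upper bounds.}
If $\theta$ is $K$-subgaussian, then $\|\theta\|^2$ is stochastically dominated by an exponential variable with mean $2K^2$. Thus we may take $b^2=2K^2$, and $\E e^{c\|\theta\|^2/2}\le(1-cK^2)^{-1}$ for $0\le c<K^{-2}$. For $K<1$, take $j=0$ and $\tau=1-K$. Since $(1+\tau)K^2\le K$, we may take $B=\log(1/\tau)\le1/\tau-1$. This gives $L\le4+72/\tau\le76/(1-K)$. For $K<1/\sqrt3$, take $j=1$ and any $\tau\in(0,1]$ with $(3+\tau)K^2<1$.

\paragraph{Lower bounds.}
We use a two-point construction of the kind that \cite{jia2023} used for $K>1$. Let $d=1$, $1/\sqrt3<K<1$ and $\gamma:=(1+K^{-2})/2\in(1,2)$. For $s>0$, the measures
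\[
 \eta=\delta_0,\qquad\pi=(1-\varepsilon)\delta_0+\varepsilon\delta_s,\qquad\varepsilon:=e^{-s^2/(2K^2)},
\]
are $K$-subgaussian. Their likelihood ratio is $p/q=1-\varepsilon+r$, where $r:=e^{s(x-\gamma s)}$. Under $\PP_\eta$, the variable $r$ has density
\[
 c_s\,r^{-\gamma-1}\exp\{-(\log r)^2/(2s^2)\},\qquad c_s:=\phi_0(\gamma s)/s.
\]
Let $s\to\infty$, and note that $\varepsilon^2=e^{-(2\gamma-1)s^2}=o(c_s)$. We have $(\sqrt{p/q}-1)^2\le\min\{r^2,r\}+\varepsilon^2$, and $(p/q-1)\log(p/q)\ge(1-\varepsilon)r(\log r)_+$. Therefore
\[
 \sfH^2\le c_s\Big\{\frac1{(2-\gamma)(\gamma-1)}+o(1)\Big\},\qquad
 \sfS_1\ge c_s\Big\{\frac1{(\gamma-1)^2}-o(1)\Big\}.
\]
It follows that $C^{\rm sg}_{\KL}(K)\ge(2-\gamma)/(\gamma-1)=(3K^2-1)/(1-K^2)$. This is at least $1/\{2(1-K)\}$ when $K\ge\frac78$. For $K\le\frac78$, the same lower bound follows from $\sfS_1\ge4\sfH^2$.

In the same example, $\chi^2(\PP_\pi\|\PP_\eta)=\varepsilon^2(e^{s^2}-1)$, whose ratio to $c_s$ has order $s\,e^{(2-\gamma)^2s^2/2}\to\infty$. Hence $C^{\rm sg}_{\chi^2}(K)=\infty$. Both constants are non-decreasing in $K$, which gives the assertions for $K\ge1$. \qed

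\begin{thebibliography}{99}

\bibitem{bakry2008} D.~Bakry, F.~Barthe, P.~Cattiaux and A.~Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case. \emph{Electron. Commun. Probab.}, 13:60--66, 2008.

\bibitem{borell1975} C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.}, 30:207--216, 1975.

\bibitem{chen2026} J.~Chen and Y.~Wu. Sharp regret--Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070, 2026.

\bibitem{doss2023} N.~Doss, Y.~Wu, P.~Yang and H.~H.~Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.}, 51:62--95, 2023.

\bibitem{efron2011} B.~Efron. Tweedie's formula and selection bias. \emph{J. Amer. Statist. Assoc.}, 106:1602--1614, 2011.

\bibitem{ehrhard1984} A.~Ehrhard. In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 17:317--332, 1984.

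\bibitem{jia2023} Z.~Jia, Y.~Polyanskiy and Y.~Wu. Entropic characterization of optimal rates for learning Gaussian mixtures. In \emph{Conference on Learning Theory}, 2023. arXiv:2306.12308.

\bibitem{jung2026} J.~Jung and C.~Gao. Sharp inequalities between total variation and Hellinger distances for Gaussian mixtures. arXiv:2602.03202, 2026.

\bibitem{kaji2026} T.~Kaji. The Hellinger bounds on the Kullback--Leibler divergence and the Bernstein norm. arXiv:2601.17860, 2026.

\bibitem{karlin1963} S.~Karlin and A.~Novikoff. Generalized convex inequalities. \emph{Pacific J. Math.}, 13:1251--1279, 1963.

\bibitem{lee2026} J.~Lee and C.~Ma. Dimension-free comparison inequalities between $f$-divergences for Gaussian location mixtures. arXiv:2610.25070, 2026.

\bibitem{prekopa1973} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

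\bibitem{sudakov1978} V.~N.~Sudakov and B.~S.~Tsirelson. Extremal properties of half-spaces for spherically invariant measures. \emph{J. Soviet Math.}, 9:9--18, 1978.

\bibitem{valettas2017} P.~Valettas. On the tightness of Gaussian concentration for convex functions. arXiv:1706.09446, 2017.

\bibitem{wang2013} F.-Y.~Wang and J.~Wang. Functional inequalities for convolution probability measures. arXiv:1308.1713, 2013.

\bibitem{wong1995} W.~H.~Wong and X.~Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.}, 23:339--362, 1995.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:rearr}}
\label{app:rearr}

We combine two classical tools: the Gaussian rearrangement \cite{ehrhard1984} (see also \cite[Section 2]{valettas2017}) and the single-crossing argument of \cite{karlin1963}.

\paragraph{Reduction to one dimension.}
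Let $\Phi$ be the distribution function of $Z$, and define $f^*(z):=\inf\{t:\PP_\theta(f\le t)\ge\Phi(z)\}$. Then $f^*$ is non-decreasing, and $W:=f^*(Z)$ has the law of $f$ under $\PP_\theta$. The Gaussian isoperimetric inequality \cite{borell1975,sudakov1978} states that if a Borel set has $\PP_\theta$-measure at least $\Phi(z)$, then its $r$-neighborhood has measure at least $\Phi(z+r)$. Applied to $\{f\le f^*(z)\}$, it gives $f^*(z+r)\le f^*(z)+2Mr$. Thus, for every $m$, the difference $N_m-W$ is a continuous non-decreasing function of $Z$.

\paragraph{Monotonicity of $R_\Psi$.}
The ratio $\Psi(t)/\psi(t)$ is an average of $\Psi'/\psi'$ over $(0,t)$ with weight $\psi'$, so it is strictly increasing. The number $R_\Psi(m)$ is the mean of $\Psi/\psi$ under the density on $(0,\infty)$ proportional to $\psi(t)e^{-(t-m)^2/(8M^2)}$. Hence $4M^2R_\Psi'(m)$ is the covariance of $t$ and $\Psi(t)/\psi(t)$ under this density, which is positive.

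\paragraph{Condition (i).}
We may assume that $\E\Psi(W)>0$. The map $m'\mapsto\E\Psi(N_{m'})$ is continuous, strictly increasing, and tends to zero at $-\infty$. Choose $m'\le m$ so that $N:=N_{m'}$ satisfies $\E\Psi(N)=\E\Psi(W)$. Then $N-W$ cannot have a constant strict sign, so it vanishes at some value $z_0$ of $Z$. With $t_*:=f^*(z_0)$, we have
\[
 N\le W\le t_*\quad\text{on }\{Z\le z_0\},\qquad t_*\le W\le N\quad\text{on }\{Z\ge z_0\}.
\]

We claim that $\E\psi(N)\le\E\psi(W)$. If $t_*\le0$, then $\Psi(W)\le\Psi(N)$ everywhere. Equality of the means forces $W_+=N_+$ almost surely, and the claim follows. If $t_*>0$, put $c:=\Psi'(t_*)/\psi'(t_*)>0$. The function $\Psi-c\psi$ is non-increasing up to $t_*$ and non-decreasing afterwards. Hence $(\Psi-c\psi)(W)\le(\Psi-c\psi)(N)$, and taking expectations proves the claim. Therefore
\[
 \E\Psi(W)=R_\Psi(m')\,\E\psi(N)\le R_\Psi(m')\,\E\psi(W)\le R_\Psi(m)\,\E\psi(W).
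\]
The last step is strict when $0<\E\Psi(W)<\E\Psi(N_m)$.

\paragraph{Condition (ii).}
We have
\[
 \E\Psi(N_m)-\E\Psi(W)\stackrel{\rm(a)}{\ge}\E\{\Psi'(W)(N_m-W)\}\stackrel{\rm(b)}{\ge}\E\Psi'(W)\cdot(m-\E W)\ge0.
\]
Step (a) uses convexity, and step (b) holds because both factors are non-decreasing functions of $Z$. Thus condition (i) is satisfied. If $\E W<m$ and $W>0$ with positive probability, then $0<\E\Psi(W)<\E\Psi(N_m)$, and \eqref{eq:rearr} is strict. \qed

\section{Proof of Lemma \ref{lem:two}}
\label{app:two}

Put $S:=e^{2M^2}$, so that $\kappa=S^2-1$. For $t=\ip\theta n\in[-M,M]$, define
\[
 z:=e^{M(t+M)}\in[1,S],\qquad h:=\frac{z-1}{S-1},\qquad k:=\frac{z^2-1}{S^2-1},\qquad
 \Upsilon:=\frac{a(-M)-a(t)}{a(-M)-a(M)}.
\]
A bar denotes integration with respect to $\pi$. Since $a$ is strictly decreasing, the lemma is equivalent to $\overline\Upsilon\ge\varepsilon$. As $5/(S+1)\le1/25$, it suffices to prove
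\begin{equation}
\label{eq:twobounds}
 \varepsilon\le\bar h+\frac5{S+1}\,\overline{h(1-h)}\qquad\text{and}\qquad\Upsilon\ge h+\frac1{25}h(1-h).
\end{equation}

\paragraph{The first bound.}
In $L^2(\PP_{-Mn})$, let $y_\theta:=\kappa^{-1/2}(\phi_\theta/\phi_{-Mn}-1)$. By \eqref{eq:gauss} and the inequality $\|\theta+Mn\|^2\le2M(t+M)$,
\[
 \|y_{Mn}\|=1,\qquad\ip{y_\theta}{y_{Mn}}=k,\qquad\|y_\theta\|^2\le k.
\]
The component of $y_\theta$ orthogonal to $y_{Mn}$ therefore has norm at most $\sqrt{k(1-k)}$. Direct substitution verifies the identities
\[
 k(1-k)=(h-k)\Big(h+k+\frac2{S-1}\Big),\qquad h-k=\frac{S-1}{S+1}\,h(1-h)\ge0.
\]
Since $\varepsilon=\|\int y_\theta\,\pi(\mathrm d\theta)\|$, the Cauchy--Schwarz inequality gives
\[
 \varepsilon^2\le\bar k^2+\Big(\overline{\sqrt{k(1-k)}}\Big)^2
 \le\bar k^2+(\bar h-\bar k)\Big(\bar h+\bar k+\frac2{S-1}\Big)
 =\bar h^2+\frac2{S+1}\,\overline{h(1-h)}.
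\]
Subtracting $\bar h^2$ and dividing by $\varepsilon+\bar h\ge\frac25$ proves the first bound in \eqref{eq:twobounds}.

\paragraph{Concavity of $\Upsilon$ as a function of $h$.}
Let $\varphi$ be the density of $Z$. We have $-a'=w*\varphi$, where $w(s):=M\varepsilon e^{2Ms}g(s)^{-3}$. Since $\log g$ is convex, $w$ is log-concave. Convolution preserves log-concavity \cite{prekopa1973}, so for $t\ge-M$,
\[
 \frac{a''(t)}{a'(t)}\le\frac{a''(-M)}{a'(-M)}
 =M+\frac{\int s\,e^{Ms}g(s)^{-3}\varphi(s)\dd s}{\int e^{Ms}g(s)^{-3}\varphi(s)\dd s}.
\]
For $s\ge0$ and $r:=e^{2Ms/3}\ge1$, the bound $\varepsilon\ge\frac13$ gives
\[
 g(s)^2-r^2g(-s)^2=(r^2-1)\{\varepsilon(r+r^{-1})-(1-\varepsilon)\}\ge0.
\]
Equivalently, $e^{Ms}g(s)^{-3}\le e^{-Ms}g(-s)^{-3}$. The integral in the numerator above is therefore non-positive, and $a''/a'\le M$ on $[-M,M]$. Hence $\mathrm d\Upsilon/\mathrm dh$, a positive multiple of $-a'(t)e^{-Mt}$, is non-increasing.

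\paragraph{The second bound.}
Jensen's inequality gives $a(-M)\ge\{\E g(-M+Z)^2\}^{-1/2}=1$. At $t=3M/4$, we have $h\le e^{-M^2/4}$ and $a(t)\le\varepsilon^{-1/2}\,\E e^{-M(t+Z)}=\varepsilon^{-1/2}e^{-M^2/4}$. At this point, therefore,
\[
 \Upsilon-h\ge1-\frac{a(t)}{a(-M)}-h\ge1-\frac{1+\sqrt{5/2}}e>\frac1{25}.
\]
Let $h_0\in(0,1)$ be the corresponding value of $h$. The function $\Upsilon-h$ is concave in $h\in[0,1]$ and vanishes at both endpoints. Thus
\[
 \Upsilon-h\ge\frac1{25}\min\Big\{\frac h{h_0},\frac{1-h}{1-h_0}\Big\}\ge\frac1{25}h(1-h),
\]
which completes the proof. \qed

\section{Proof of Lemma \ref{lem:overshoot}}
\label{app:overshoot}

The argument follows the pattern of the Lyapunov method for functional inequalities \cite{bakry2008}. For $j=0$, the exponential moment in \eqref{eq:moment} is the one under which \cite{wang2013} proves a logarithmic Sobolev inequality for Gaussian convolutions.

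\paragraph{Posterior bounds.}
Let $U=\nabla u$ and $V=\nabla v$ be the two posterior covariance matrices, and let $\mu$ be the mean of $\eta$. Put $\hat p:=p/\phi_0$ and $\hat q:=q/\phi_0$. If $\pi_x$ denotes the posterior under $\pi$, then \eqref{eq:moment} reads
\[
 e^B\ge\hat p(x)\int\exp\big\{(j+1+\tau/2)\|\theta\|^2-\ip\theta x\big\}\,\pi_x(\mathrm d\theta).
\]
Apply Jensen's inequality, argue in the same way for $\eta$, and discard non-negative terms. This gives
\begin{equation}
\label{eq:post}
\begin{split}
 \ip ux-\|u\|^2-\tr U&\ge\log\hat p+(j+\tau/2)\|u\|^2-B,\\
 \ip vx-\|v\|^2-\tr V&\ge\log\hat q-B.
\end{split}
\end{equation}
Jensen's inequality under the prior $\eta$ also gives
\begin{equation}
\label{eq:qlower}
 \log\hat q\ge\ip\mu x-\frac12\int\|\theta\|^2\,\eta(\mathrm d\theta)\ge\ip\mu x-B.
\end{equation}
In particular $q\ge e^{-B}\phi_\mu$, so $\int w_j<\infty$ by \eqref{eq:gauss} and \eqref{eq:moment}.

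\paragraph{A drift inequality.}
For a smooth vector field $X$, define
\[
 \calD X:=-\frac{\dv(w_jX)}{w_j}=\ip X{x-u-j\Delta}-\dv X.
\]
Let $c:=\tau/2$ if $j=0$ and $c:=1/2$ if $j=1$, and take $X:=u+cv-(1+c)\mu$. Using \eqref{eq:post}, the identity $\log\hat p=\ell+\log\hat q$, and \eqref{eq:qlower}, we obtain
\[
 \calD X\ge\ell-3B+Q+(1+c)\ip\mu{u+j\Delta},
\]
where
\[
 Q:=(j+\tau/2)\|u\|^2+c\big(\|v\|^2-\ip uv\big)-j\ip{u+cv}\Delta.
\]
Write $\sigma^2:=\|u\|^2+\|v\|^2$. If $j=0$, then $Q=\frac\tau4(\sigma^2+\|\Delta\|^2)$. If $j=1$, then $Q=\frac\tau2\|u\|^2+\|v\|^2$. Since $\|\Delta\|^2\le2\sigma^2$, in both cases $Q\ge\frac\tau4\sigma^2+\frac\tau8\|\Delta\|^2$. Moreover,
\[
 (1+c)|\ip\mu{u+j\Delta}|\le\frac{3\sqrt5}2b\sigma\le\frac\tau8\sigma^2+\frac{45b^2}{2\tau},\qquad
 \|X\|^2\le\frac52\sigma^2+\frac92b^2.
\]
Combining these estimates gives
\begin{equation}
\label{eq:drift}
 \calD X\ge\ell-3B-\frac{23b^2}\tau+\frac\tau{20}\|X\|^2+\frac\tau8\|\Delta\|^2.
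\end{equation}

Now set $Y:=X/(1+\|X\|^2)$. The matrix $\nabla X=U+cV$ is positive semidefinite, and $\|Y\|^2\le1/(1+\|X\|^2)$. On $\{\ell>t_0\}$, the bound \eqref{eq:drift} therefore implies
\begin{equation}
\label{eq:driftY}
 \calD Y=\frac{\calD X}{1+\|X\|^2}+\frac{2\ip X{(U+cV)X}}{(1+\|X\|^2)^2}\ge\frac\tau{20}+\frac\tau8\ip Y\Delta^2.
\end{equation}

\paragraph{Integration by parts.}
Let $f:=\min\{(\ell-t_0)_+,T\}$ and $E:=\{t_0<\ell<t_0+T\}$. The function $f$ is locally Lipschitz, with $\nabla f=\mathbf 1_E\Delta$ almost everywhere. For $r>0$, let $\xi_r(x):=(1-\|x\|/r)_+$. Since $\xi_rf^2$ is Lipschitz with compact support, and $\|Y\|\le1$, integration by parts gives
\begin{align*}
 \int\xi_rf^2(\calD Y)\,w_j
 &=2\int\xi_rf\,\mathbf 1_E\ip Y\Delta\,w_j+\int f^2\ip Y{\nabla\xi_r}\,w_j\\
 &\le\frac\tau8\int\xi_rf^2\ip Y\Delta^2\,w_j+\frac8\tau\int_Ew_j+\frac{T^2}r\int w_j.
\end{align*}
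Bound the left side from below by \eqref{eq:driftY}, and cancel the finite term that contains $\ip Y\Delta^2$. This leaves
\[
 \frac\tau{20}\int\xi_rf^2\,w_j\le\frac8\tau\int_Ew_j+\frac{T^2}r\int w_j.
\]
Letting $r\to\infty$ proves the lemma by monotone convergence. \qed

\end{document}
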